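\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\H}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\NV}{\mathrm{NV}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\hat}{\widehat}

\begin{document}

\title{Number variances on hyperbolic spaces: one radius and two radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orklund and Byl\'ehn proved that the number variance of an invariant random measure on $\H^n$, divided by the volume of the ball, has a positive upper limit. They predicted that the lower limit can vanish for a translation bounded point process. We confirm this in every dimension $n\ge2$, with a process that is ergodic, stealthy, uniformly discrete and relatively dense. In the other direction, we strengthen their lower bound to an inequality for every pair of nearby radii, which is uniform over point processes and sharp in the distance between the radii.
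\end{abstract}

\maketitle

\section{Introduction}

A principle going back to Beck \cite{Beck} says that the variance of the number of points in a large ball cannot stay below the order of the area of its boundary. In hyperbolic space, area and volume are comparable, so the principle rules out hyperuniformity in the geometric sense. In this article we ask for which radii it holds. We show that it can fail along a sequence of radii, even for very regular point processes, but never at two nearby radii at once.

\subsection{Number variances and diffraction measures}
Let $n\ge2$, $\rho=(n-1)/2$ and $G=\mathrm{SO}^\circ(1,n)$. Random measures $\mu$ on $\H^n$ are always $G$-invariant and locally square-integrable. We write $Sf$ for the linear statistic of $f$, $\NV_\mu(R)$ for the variance of $S\chi_{B_R}$, and $V(R)=\Vol(B_R)$.

We parametrize the spherical functions $\omega_\lambda$ by their eigenvalue $E=\rho^2+\lambda^2$ for the Laplacian $\Delta\ge0$, and put $\hat f(E)=\int f\omega_\lambda$. The \emph{diffraction measure} is the unique positive Radon measure $\sigma_\mu$ on $[0,\infty)$ with
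\[
\mathrm{Var}_\mu(Sf)=\int|\hat f(E)|^2\,d\sigma_\mu(E)
\]
for all bounded, compactly supported, radial $f$; see \cite[Theorem 1.1]{BB2}. It vanishes only if $\mu$ is a deterministic multiple of the volume. The random measure is \emph{stealthy} if $\sigma_\mu([0,E_*))=0$ for some $E_*>\rho^2$.

\subsection{Vanishing of the lower limit}
The hyperbolic main theorem of Bj\"orklund and Byl\'ehn \cite[Theorem 1.4]{BB} states that, for $\sigma_\mu\neq0$,
\begin{equation}\label{BB}
\limsup_{R\to\infty}\frac{\NV_\mu(R)}{V(R)}>0 .
\end{equation}
They expected that the lower limit vanishes for some translation bounded point process. The question is raised again in \cite{By} for arbitrary point processes. Our main result settles it in all dimensions.

\begin{theorem}\label{A}
For every $n\ge2$ and $E_*>\rho^2$ there are $r_0,s_0>0$ and an ergodic simple point process $\mu$ on $\H^n$ such that
\begin{enumerate}
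\item almost every configuration is $r_0$-separated and $s_0$-dense;
\item $\sigma_\mu([0,E_*))=0$;
\item $\displaystyle\liminf_{R\to\infty}\NV_\mu(R)/V(R)=0$.
\end{enumerate}
\end{theorem}

The closest earlier result is due to Byl\'ehn \cite{By}, who obtained (3) on regular trees, using lattice orbits whose diffraction has finitely many atoms. For Euclidean lattices in dimensions $n\equiv1 \pmod 4$, the variance drops below surface order along a sequence, see \cite{PS} and \cite{BB}. Bj\"orklund \cite{Bj} showed that a generic ergodic process in $\R^n$ has variance $o(R^{n-1+\varepsilon})$ along a sequence. On the other hand, Lazag \cite{La} proved a lower bound of volume order for homogeneous determinantal projection processes on hyperbolic spaces.

\begin{remark}
Our processes have large intensity, and the proof gives no rate in (3). We do not decide whether a single random lattice orbit can satisfy (3), which is also asked in \cite{By}.
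\end{remark}

\subsection{A lower bound for two radii}
By Theorem \ref{A}, the bound \eqref{BB} does not extend to all radii. It does extend to all pairs of nearby radii.

\begin{theorem}\label{B}
There is $c=c(n)>0$ such that, for every random measure $\mu$ on $\H^n$, all $R\ge1$ and all $0<h\le c$,
\begin{equation}\label{two}
\NV_\mu(R)+\NV_\mu(R+h)\ge c\,h^2\,V(R)\int_{[0,(c/h)^2]}\frac{d\sigma_\mu(E)}{(1+E)^{\rho}} .
\end{equation}
If $\mu$ is a simple point process of intensity $\iota$ and $h\le c\min(1,\iota^{-1/n})$, then
\begin{equation}\label{twopp}
\NV_\mu(R)+\NV_\mu(R+h)\ge c\,\iota\,h\,V(R).
\end{equation}
\end{theorem}

Inequality \eqref{two} implies \eqref{BB}. The order of \eqref{twopp} in $h$ is optimal, see Remark \ref{sharp}. The idea of using two radii goes back to Montgomery's work on discs in the torus \cite[Chapter 6]{Mo}.

\subsection{Outline of the construction}
The normalized transform of $\chi_{B_R}$ oscillates like $\cos(\lambda R+\vartheta)$, so we must place almost all of the diffraction near the zeros of this function. For a periodic configuration, the diffraction sits on the eigenvalues of a closed manifold. We have no arithmetic information on these, and for $n\ge3$ the manifold cannot be deformed.

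We therefore let the configuration vary slowly along a closed $1$-form on a finite cover. This replaces the Laplacian by twisted Laplacians. In Sections \ref{S3} and \ref{S4} we show that their eigenvalues can be moved independently. In Section \ref{S5} we carry out the slow variation without creating complementary diffraction. In Section \ref{S6} we iterate, in the spirit of Anosov and Katok \cite{AK}. Theorem \ref{B} is proved first, in Section \ref{S2}.

\section{A two-radius version of Beck's theorem}\label{S2}

We estimate the transform of a ball in Subsection \ref{2a} and prove Theorem \ref{B} in Subsection \ref{2b}. Subsection \ref{2c} contains the upper bound needed later.

\subsection{The spherical transform of a ball}\label{2a}
Let $A(r)=V'(r)$, so that $A(r)\asymp V(r)$ for $r\ge1$, and put $y_E(r)=\hat\chi_{B_r}(E)/\sqrt{A(r)}$. The radial eigenvalue equation gives
\begin{equation}\label{ode}
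y_E''+\Big(\lambda^2-\frac{\rho(\rho+1)}{\sinh^2r}\Big)y_E=0 .
\end{equation}

\begin{lemma}\label{ball}
For $r\ge1$ and $E\geq 0$,
\[
y_E'(r)^2+(1+E)y_E(r)^2\gg_n(1+E)^{-\rho}.
\]
The reverse inequality holds for $E\ge E_*>\rho^2$, with a constant depending on $E_*$. There are continuous real functions $a,\vartheta$ on $(\rho^2,\infty)$ such that $y_E(r)=a(E)\cos(\lambda r+\vartheta(E))+o(1)$ as $r\to\infty$, locally uniformly in $E$.
\end{lemma}

\begin{proof}
For $\lambda>0$, let $e_\lambda$ be the solution of \eqref{ode} given by
\[
e_\lambda(r)=e^{i\lambda r}+\int_r^\infty\frac{\sin\lambda(s-r)}{\lambda}\,\frac{\rho(\rho+1)}{\sinh^2 s}\,e_\lambda(s)\,ds .
\]
Iteration gives $|e_\lambda|\ll1$ and $|e_\lambda'|\ll1+\lambda$ on $[1,\infty)$, and $e_\lambda(r)-e^{i\lambda r}\to0$ uniformly in $\lambda$. As computed in \cite{BB}, $y_E$ is a constant times $\sinh^{\rho+1}r$ times a spherical function of $\H^{n+2}$. Harish-Chandra's asymptotic formula therefore gives
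\[
y_E=\Re\big(b(\lambda)e_\lambda\big),\qquad b(\lambda)=C_n\,\Gamma(i\lambda)/\Gamma(i\lambda+\rho+1).
\]
The Wronskian of $y_E$ and $e_\lambda$ has modulus $|\lambda b(\lambda)|\asymp(1+\lambda)^{-\rho}$. All claims for $E>\rho^2$ follow. For $E\le\rho^2$, the function $y_E$ is positive and convex with $y_E(0)=0$. Hence $y_E'(r)\ge y_E(1)\gg1$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}\label{2b}
Write $y=y_E$, $k=\sqrt{1+E}$ and $N=|y'(R)|+k|y(R)|$. If $kh\le1$, then \eqref{ode} and Gronwall's inequality give $|y''|\ll kN$ on $[R,R+h]$. By Taylor's formula,
\[
hN\le2|y(R)|+|y(R+h)|+Ckh\cdot hN .
\]
For small $kh$, Lemma \ref{ball} yields $y(R)^2+y(R+h)^2\gg h^2(1+E)^{-\rho}$. Integrating against $\sigma_\mu$ proves \eqref{two}, with some constant $c_1$.

For \eqref{twopp} we use a test function in the style of Yudin \cite{Yu}. Let $r\le1$, and let $E_r\asymp r^{-2}$ be the first Dirichlet eigenvalue of $B_r$. Extend its positive eigenfunction by zero and convolve with a non-negative radial bump. We obtain a smooth radial $u\ge0$, supported in $B_{2r}$, with $\int u=1$ and $\Delta u\le E_ru$. Put $v=(2E_r-\Delta)u\ge E_ru$. Keeping only the diagonal terms in $Su\,Sv$, we get
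\[
\frac{\iota E_r}{V(2r)}-2E_r\iota^2\le\mathrm{Cov}(Su,Sv)=\int(2E_r-E)\,\hat u^2\,d\sigma_\mu\le2E_r\,\sigma_\mu([0,2E_r]).
\]
Thus $\sigma_\mu([0,L^2])\gg\iota L^n$ for $L\ge C\max(1,\iota^{1/n})$. Insert this in \eqref{two} with $L=c_1/h$. \qed

\subsection{Separated stealthy processes}\label{2c}
Suppose that $\mu$ is an $r_0$-separated simple point process with $\sigma_\mu([0,E_*))=0$, where $E_*>\rho^2$. Let $L\geq1$, and let $r=c/L$ with $c$ small. Then $B_r$ contains at most one point, and $\hat\chi_{B_r}\ge V(r)/2$ on $[0,L^2]$. Hence
\begin{equation}\label{weyl}
\sigma_\mu([0,L^2])\ll_{r_0}L^n .
\end{equation}
By Lemma \ref{ball}, $\NV_\mu(R)\ll_{r_0,E_*} V(R)$ for $R\ge1$, and the range $E>L^2$ contributes $O(V(R)/L)$. Using the asymptotics of $y_E$ on $[E_*,L^2]$, we obtain the following.

\begin{lemma}\label{upper}
Given $r_0$, $E_*$ and $\eta>0$, there are a real radial $\kappa\in C_c^\infty(\H^n)$, a real $\psi\in C_c((\rho^2,\infty))$ and $R_0$ such that every $\mu$ as above satisfies, for $R\ge R_0$,
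\[
\frac{\NV_\mu(R)}{V(R)}\le\eta+\int q_R^2\,\hat\kappa^2\,d\sigma_\mu,\qquad q_R(E)=\psi(E)\cos(\lambda R+\vartheta(E)).
\]
\end{lemma}

\begin{remark}\label{sharp}
For $E\ge E_*$, Lemma \ref{ball} gives $|y_E(R+h)-y_E(R)|^2\ll\min(1,h^2E)E^{-\rho-1}$. By \eqref{weyl}, the integral of this against $\sigma_\mu$ is $O(h)$. So the process in Theorem \ref{A} satisfies $\liminf_R\,(\NV_\mu(R)+\NV_\mu(R+h))/V(R)\ll h$ for $0<h\le1$.
\end{remark}

\section{Twisted Laplacians on finite covers}\label{S3}

In Subsection \ref{3a} we fix a closed manifold and state the spectral result that we need. We prove it in Subsections \ref{3b} and \ref{3c}, up to a lemma which occupies Section \ref{S4}.

\subsection{The base manifold}\label{3a}
Let $\hat\Gamma$ be the cocompact group of isometries of $\H^n$ given by the $\Z[\sqrt2]$-integral automorphisms of $\sqrt2x_0^2-x_1^2-\dots-x_n^2$. It contains the reflection in the hyperplane $\{x_n=0\}$. We use three known theorems.
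\begin{itemize}
\item There is a torsion-free subgroup $\Gamma<\hat\Gamma\cap G$ of finite index such that $\{x_n=0\}$ projects to a closed, embedded, two-sided, non-separating hypersurface of $M=\Gamma\backslash\H^n$ (Millson \cite{Mi}).
\item Every convex cocompact subgroup of $\Gamma$ is an intersection of subgroups of finite index (Bergeron, Haglund and Wise \cite{BHW}).
\item Every orbit of a cocompact lattice of $G$ on the forward light cone $\cL\subset\R^{1+n}\setminus\{0\}$ is dense (minimality of horospherical flows, see \cite{Ve}).
\end{itemize}
Fix $M$. Covers are connected and, unless stated otherwise, finite. We write $M_i=\Gamma_i\backslash\H^n$ with $\Gamma_i<\Gamma$. Millson's hypersurface keeps its properties in every cover: a loop crossing it once has an iterate which lifts to a loop with non-zero intersection number. Unless stated otherwise, $L^2$-norms of functions on covers refer to the normalized volume.

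For a smooth closed real $1$-form $\theta$, put $H_\theta=(d+i\theta)^*(d+i\theta)$. Where $\theta=dh$, we have $H_\theta=e^{-ih}\Delta e^{ih}$. Call $\theta$ \emph{rational} if its periods lie in $2\pi\Q$.

\begin{proposition}\label{phase}
Every cover $M_1$ of $M$ has a cover $M_2$ with the following property. Let $q_R$ be as in Lemma \ref{upper}, and let $K\ge1$ and $\eta>0$. Then there is a rational form $\theta$ on $M_2$, with $\|\theta\|_\infty$ as small as we wish, together with a cover $M_3$ of $M_2$, rational forms $\theta_j$ on $M_3$ with $\|\theta_j\|_\infty\to0$, and radii $R_j\to\infty$, such that
\[
\limsup_{j\to\infty}\|q_{R_j}(H_{k(\theta+\theta_j)})f\|\le\eta\|f\|\qquad(f\in L^2(M_2),\ 1\le|k|\le K).
\]
\end{proposition}

\subsection{Absence of flat bands}\label{3b}
We may assume that $\Gamma_1$ is normal in $\hat\Gamma$, so that the reflection acts on $M_1$. Cutting $M_1$ along Millson's hypersurface gives a connected manifold $N$ with two boundary components. Let $M_2$ be the double of $N$. It covers $M_1$, by the identity on one half and the reflection on the other.

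Let $\Sigma,\Sigma'\subset M_2$ be the two seams, and let $U$ be a thin collar of $\Sigma$. Let $\varpi$ be a closed form dual to $\Sigma'$, supported in a collar of $\Sigma'$ disjoint from $U$. Its periods $\varpi(\gamma)$ define a surjection $\Gamma_2\to\Z$. Fix a hyperplane $\Pi$ lying over $\Sigma$, and let $h$ be the primitive of $\varpi$ on $\H^n$ that vanishes on $\Pi$. It is locally constant over $U$.

On every cover of $M_2$, the operators $H_{t\varpi}$ have orthonormal eigenbases whose members and eigenvalues are analytic in $t\in\R$ \cite[Theorem VII.3.9]{Ka}. We call these eigenvalue functions \emph{branches}. Their square roots are $\|\varpi\|_\infty$-Lipschitz, so locally only finitely many branches meet a bounded set. The next proof uses the reflection idea of Friedlander \cite{Fr}.

\begin{lemma}\label{flat}
No branch on $M_2$ is constant.
\end{lemma}

\begin{proof}
Let $X$ be the infinite cyclic cover defined by $\varpi$. It is a chain of copies of $N$, and each seam $S$ is fixed by a reflection of $X$ which exchanges its two sides. A constant branch $E$ with eigenfunctions $\phi_t$ gives a non-zero $L^2$-eigenfunction $\int_0^1e^{ith}\phi_t\,dt$ on $X$.

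Let $u$ be any real $L^2$-eigenfunction with eigenvalue $E$. Green's formula on one side of $S$, applied to the even and odd parts of $u$, gives $\int_Su\,\partial_\nu u=0$. Hence $\int_N|\nabla u|^2=E\int_Nu^2$. By Rellich's theorem, the restrictions to $N$ of such $u$ form a finite-dimensional space. By analyticity, the eigenspace itself is finite-dimensional. This is impossible, since the deck translates of $u$ have constant norm and tend weakly to zero.
\end{proof}

Discarding a discrete set of $t$, we find an open interval $I\subset(0,\pi/K)$, as close to $0$ as we wish, and a finite index set $\mathcal A$ with the following properties. Each $\alpha\in\mathcal A$ consists of an integer $k=k_\alpha\in[1,K]$ and an eigenvalue $E_\alpha(t)=\rho^2+\lambda_\alpha(t)^2$ of $H_{kt\varpi}$ on $M_2$. For $t\in I$:
\begin{itemize}
\item $\lambda_\alpha>0$, $E_\alpha'\ne0$, and the full eigenspace $W_\alpha(t)$ has an analytic orthonormal basis $(\phi_{\alpha i}(t))_i$;
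\item the pairs $(k_\alpha,E_\alpha(t))$ are distinct, and they include all eigenvalues in $\supp\psi$ of the operators $H_{kt\varpi}$, $1\le k\le K$.
\end{itemize}

\subsection{Second order perturbations}\label{3c}
Fix a smooth function $\zeta$ on $U$ which equals $0$ near one end and $1$ near the other. Let $M'$ be a cover of $M_2$, and let $c$ be a locally constant real function on the preimage of $U$. Then $\beta=c\,d\zeta$, extended by zero, is a closed form on $M'$, and
\[
H_{t\varpi+\varepsilon\beta}=H_{t\varpi}+\varepsilon V_\beta+\varepsilon^2|\beta|^2,\qquad V_\beta=ic\,[\Delta,\zeta].
\]
Call $s\in\R$ \emph{non-resonant} for $(M',t)$ if, for every $\alpha$ and both signs, $E_\alpha(t)$ is not an eigenvalue of $H_{(kt\pm s)\varpi}$ on $M'$. We then call $(M',\beta,s)$ a \emph{probe} at $t$, and set
\[
Q_\alpha(\beta,s)=k^2\sum_\pm\Big(|\beta|^2-V_\beta\big(H_{(kt\pm s)\varpi}-E_\alpha(t)\big)^{-1}V_\beta\Big).
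\]
Let $F_\alpha(\beta,s)$ be the compression of this operator to the pull-back of $W_\alpha(t)$.

\begin{lemma}\label{span}
For some $t\in I$, the tuples $(F_\alpha(\beta,s))_\alpha$ of all probes at $t$ span the real vector space $\bigoplus_\alpha\mathrm{Herm}(W_\alpha(t))$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{phase}]
By complex conjugation, it suffices to treat $k>0$. Choose finitely many probes that span. They still span after small changes of $t$ and of their parameters $s_i$. Let $M'$ be a normal cover of $M_2$ which covers all of them. Since $E_\alpha'\neq0$, we may take $t\in2\pi\Q$ such that no $E_\alpha(t)$ is the value of a constant branch on $M'$. The resonant $s$ for $(M',t)$ then form a closed discrete set. Move the $s_i$ off this set and pull the probes back to $M'$; pulling back does not change $F_\alpha$. Put $\theta=t\varpi$.

The convex cone generated by our tuples has interior points, so it contains arbitrarily large balls. Therefore it contains a tuple $(F_\alpha)$ with
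\begin{equation}\label{cos}
\cos\big(F_\alpha/2\lambda_\alpha+\vartheta(E_\alpha)\big)=0\qquad(\alpha\in\mathcal A),
\end{equation}
because any tuple acquires this property after a bounded change of its eigenvalues. Rescaling the forms, we have $F_\alpha=\sum_iF_\alpha(\beta_i,s_i)$.

Replace each $\beta_i$ by the list of its deck translates, divided by the square root of the degree of $M'\to M_2$. Now $\sum_iQ_\alpha(\beta_i,s_i)$ commutes with the deck group. Let $F'_\alpha$ be its compression to the full $E_\alpha$-eigenspace $W'_\alpha$ of $H=H_{k\theta}$ on $M'$. Then $F_\alpha'$ preserves the space $W_\alpha$ of invariant vectors and equals $F_\alpha$ there.

Finally, move the $s_i$ slightly and independently into $2\pi\Q$, so that all $s_i$, all $s_i+s_l$ and all $s_i-s_l$ with $i\ne l$ are non-resonant. By \eqref{cos} and continuity, we can keep
\begin{equation}\label{cos2}
\|\psi\|_\infty\big\|\cos\big(F'_\alpha/2\lambda_\alpha+\vartheta(E_\alpha)\big)f\big\|\le\eta\|f\|/|\mathcal A|\qquad(f\in W_\alpha).
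\end{equation}

Let $M_3$ be a cover of $M'$ on which all $e^{is_ih}$ are defined. The form $\Theta=\sum_i2\cos(s_ih)\beta_i$ is closed, since $h$ is locally constant over $U$. We have $He^{ish}=e^{ish}H_{(kt+s)\varpi}$. So for each of the non-resonant frequencies $s$ above and each smooth $g$ on $M'$, the functions $e^{\pm ish}g$ lie in the range of $H-E_\alpha$ on $M_3$.

Let $\phi\in W'_\alpha$ satisfy $F'_\alpha\phi=a\phi$. The function
\[
\phi_1=-k\sum_{i,\pm}e^{\pm is_ih}\big(H_{(kt\pm s_i)\varpi}-E_\alpha\big)^{-1}V_{\beta_i}\phi
\]
solves $(H-E_\alpha)\phi_1=-kV_\Theta\phi$. Up to terms with non-resonant frequencies, $kV_\Theta\phi_1+k^2|\Theta|^2\phi$ equals $\sum_iQ_\alpha(\beta_i,s_i)\phi$. It is therefore congruent to $a\phi$ modulo the range of $H-E_\alpha$. So there is a smooth $\phi_2$ with
\[
\big(H_{k(\theta+\varepsilon\Theta)}-E_\alpha-\varepsilon^2a\big)(\phi+\varepsilon\phi_1+\varepsilon^2\phi_2)=O(\varepsilon^3).
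\]
Thus all but $o(1)$ of the spectral measure of $\phi$ for $H_{k(\theta+\varepsilon\Theta)}$ lies within $\varepsilon^{5/2}$ of $E_\alpha+\varepsilon^2a$.

By Dirichlet's theorem, choose $R_j\to\infty$ with $e^{i\lambda_\alpha R_j}\to1$ for all $\alpha$, and put $\varepsilon_j=R_j^{-1/2}$. On the window just described, $\lambda R_j=a/2\lambda_\alpha+o(1)$ modulo $2\pi$. Hence, on $W'_\alpha$,
\[
q_{R_j}(H_{k(\theta+\varepsilon_j\Theta)})\longrightarrow\psi(E_\alpha)\cos\big(F'_\alpha/2\lambda_\alpha+\vartheta(E_\alpha)\big).
\]
If instead $f\in L^2(M_2)$ is orthogonal to all $W_\alpha$ with $k_\alpha=k$, then
\[
\|q_{R_j}(H_{k(\theta+\varepsilon_j\Theta)})f\|\le\|\psi(H_{k(\theta+\varepsilon_j\Theta)})f\|\to\|\psi(H_{k\theta})f\|=0.
\]
Together with \eqref{cos2}, this proves the estimate for the forms $\varepsilon_j\Theta$. Rational forms are dense among closed forms, and $q_{R_j}(H_{\theta'})$ is norm continuous in $\theta'$. So we may replace $\varepsilon_j\Theta$ by a sufficiently close rational form $\theta_j$.
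\end{proof}

\section{Scattering between two distant hypersurfaces}\label{S4}

We compute the asymptotics of a resolvent on certain infinite covers in Subsection \ref{4a}, and deduce Lemma \ref{span} in Subsection \ref{4b}. In this section, volumes are not normalized.

\subsection{Asymptotics of resolvents}\label{4a}
We use the following result of Mazzeo and Melrose \cite{MM} and Mazzeo \cite{Ma}. Let $X$ be a convex cocompact hyperbolic $n$-manifold of infinite volume, with conformal compactification $\overline X$ and boundary defining function $\varrho$. The resolvent
\[
\mathcal R(z)=\big(\Delta-z(2\rho-z)\big)^{-1},\qquad \Re z>\rho,\ z\notin\R,
\]
acting on compactly supported functions, continues holomorphically across $\Re z=\rho$, $z\neq\rho$. Its kernel is symmetric. Off the diagonal of $\overline X\times\overline X$, the kernel equals $\varrho(x)^z\varrho(x')^z$ times a smooth function, with bounds locally uniform in $z$.

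Let $\Lambda<\Gamma_2$ be the stabilizer of $\Pi$. The manifold $X_1=\Lambda\backslash\H^n$ is $\R\times\Sigma$ with the metric $dr^2+\cosh^2r\,g_\Sigma$, and it contains $U$. Let $[\cdot,\cdot]$ be the Lorentz form, let $e$ be a unit normal of $\Pi$, and put $\cL_0=\{\xi\in\cL:[\xi,e]\ne0\}$.

Let $z=\rho\pm i\lambda$ with $\lambda>0$, and $E=\rho^2+\lambda^2$. For $v\in C_c^\infty(U)$, lift $u=\mathcal R_{X_1}(z)v$ to $\H^n$ and define
\[
g_z[v](\xi)=\lim T^zu(x)\qquad(T\to\infty,\ x\in\H^n,\ x/T\to\xi\in\cL_0).
\]
This function is continuous and homogeneous of degree $-z$.

\begin{lemma}\label{inj}
If $(\Delta-E)\phi=0$ on $U$ and $v=[\Delta,\zeta]\phi$ satisfies $g_z[v]=0$, then $\phi=0$.
\end{lemma}

\begin{proof}
Expand $\cosh^\rho(r)\,u$ in eigenfunctions of $\Sigma$. On either side of $\supp v$, each coefficient solves an equation $w''+(\lambda^2+O(e^{-2|r|}))w=0$ and tends to zero at infinity, so it vanishes. Thus $u=0$ near both ends of $U$. The function $u-\zeta\phi$ is annihilated by $\Delta-E$ on $U$ and vanishes near one end. By analyticity it vanishes on $U$. Hence $\phi=0$ near the other end, and so on $U$.
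\end{proof}

Let $\gamma\in\Gamma_2$ be such that $d=d(\Pi,\gamma\Pi)$ is large. By Klein's combination theorem, $\Lambda_\gamma=\langle\Lambda,\gamma\Lambda\gamma^{-1}\rangle$ is a convex cocompact free product. The manifold $X_\gamma=\Lambda_\gamma\backslash\H^n$ contains two copies $U_1,U_2$ of $U$, around the images of $\Pi$ and $\gamma\Pi$. Write $v^{(l)}$ for the copy of $v$ on $U_l$.

\begin{lemma}\label{asym}
Suppose that $T_j\to\infty$, $\gamma_j\in\Gamma_2$, and $T_j^{-1}\gamma_j$ converges to the linear map $x\mapsto[x,\xi']\xi$, where $\xi,\xi'\in\cL_0$. Then for $v,w\in C_c^\infty(U)$,
\[
T_j^{z}\int w^{(1)}\,\mathcal R_{X_{\gamma_j}}(z)v^{(2)}\longrightarrow c(z)\,g_z[w](\xi)\,g_z[v](\xi'),\qquad c(z)=\frac{2^{z+1}\pi^\rho\,\Gamma(z+1-\rho)}{\Gamma(z)}\ne0 .
\]
\end{lemma}

\begin{proof}
We drop the index $j$. By homogeneity we may assume $|[\xi,e]|=|[\xi',e]|=1$. Then $\cosh d=|[\gamma e,e]|\sim T$.

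Use Fermi coordinates about the common perpendicular of $\Pi$ and $\gamma\Pi$. Here $r$ is the distance to this geodesic and $\tau$ is the position along it, with $\Pi=\{\tau=0\}$ and $\gamma\Pi=\{\tau=d\}$. The volume density is $\cosh r\sinh^{n-2}r$. Moreover $|\nabla\tau|=1/\cosh r$, $\Delta\tau=0$ and $|[x,e]|=\cosh r\,|\sinh\tau|$.

For a large constant $a$, the half-space $\{\tau\ge a-1\}$ embeds in $X_1\setminus U$. Likewise $\{\tau\le d-a+1\}$ embeds in $X_2=\gamma\Lambda\gamma^{-1}\backslash\H^n$. The manifold $X_\gamma$ is obtained by gluing $X_1\setminus\{\tau\ge d-a+1\}$ and $X_2\setminus\{\tau\le a-1\}$ along their common slab. Put
\[
Z_1=\{a\le\tau\le a+1\},\qquad Z_2=\{d-a-1\le\tau\le d-a\}.
\]
Let $\chi_1$ equal $1$ on the side of $U_1$ and fall to $0$ across $Z_2$, as a function of $\tau$ with a fixed profile. Define $\chi_2$ symmetrically. Then $|\nabla\chi_l|+|\Delta\chi_l|\ll e^{-r}$. Put $u_1=\mathcal R_{X_1}(z)w^{(1)}$ and $u_2=\mathcal R_{X_2}(z)v^{(2)}$.

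For $f=f_1+f_2$ with $f_l$ supported in $Z_l$, define
\[
\|f\|_*=\sup e^{(\rho+1)r}|f|,\qquad Pf=\sum_l\chi_l\mathcal R_{X_l}(z)f_l,\qquad Bf=\sum_l[\Delta,\chi_l]\mathcal R_{X_l}(z)f_l .
\]
Then $(\Delta-z(2\rho-z))P=1+B$. The sets $Z_1$ and $Z_2$ stay apart in $\overline X_l$. So the kernels between them, and their gradients, are $O(e^{-\rho(d+r+r')})$. It follows that $\|B\|\ll e^{-\rho d}$. Also $f_0=[\Delta,\chi_2]u_2$ satisfies $\|f_0\|_*\ll e^{-\rho d}$.

These bounds persist when $\Re z$ is slightly larger than $\rho$. For such $z$ all the functions involved are in $L^2$, and so
\[
\mathcal R_{X_\gamma}(z)v^{(2)}=\chi_2u_2-P(1+B)^{-1}f_0.
\]
Pair this with $w^{(1)}$ and let $\Re z\downarrow\rho$. Up to an error $O(e^{-2\rho d})$, the integral in the lemma equals
\[
-\int_{Z_1}u_1[\Delta,\chi_2]u_2=\int_{Z_1}\nabla\chi_2\cdot(u_1\nabla u_2-u_2\nabla u_1).
\]
The field $u_1\nabla u_2-u_2\nabla u_1$ is divergence free in the slab. For fixed $\gamma$ it is $O(e^{-(2\rho+1)r})$, because both $u_l$ are $\varrho^z$ times smooth functions. The last integral is therefore the flux of this field through the hyperplane $\{\tau=d/2\}$.

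On this hyperplane, $|u_l|+|\nabla u_l|\ll e^{-\rho(d/2+r)}$, and the area density is $\sinh^{2\rho-1}r$. The midpoint of the perpendicular is proportional to $\gamma e\pm e$. So it tends to the boundary point of $\xi$, and its image under $\gamma^{-1}$ tends to that of $\xi'$. At bounded distance from the midpoint we thus have, together with first derivatives,
\[
u_1=(g_z[w](\xi)+o(1))\big(\tfrac12e^{\tau}\cosh r\big)^{-z},\qquad
u_2=(g_z[v](\xi')+o(1))\big(\tfrac12e^{d-\tau}\cosh r\big)^{-z}.
\]
By dominated convergence, $T^z$ times the flux tends to
\[
2^{z+1}z\,g_z[w](\xi)\,g_z[v](\xi')\int_{\H^{n-1}}(\cosh r)^{-2z-1}.
\]
The integral equals $\pi^\rho\,\Gamma(z+1-\rho)/\Gamma(z+1)$.
\end{proof}

\subsection{Proof of Lemma \ref{span}}\label{4b}
Suppose that the lemma is false.

\emph{Step 1: a relation on all finite covers.} Choose a point of $I$ where the span has maximal dimension. Probes that give a basis there also give a basis nearby. After shrinking $I$, we find a smooth, nowhere vanishing tuple of Hermitian matrices which, at each $t\in I$, is orthogonal to the tuples of all probes.

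Put $v_{\alpha i}=[\Delta,\zeta]\phi_{\alpha i}(t)\in C_c^\infty(U)$. Let $M'$ be any cover in which the preimage of $U$ has two components $U_1,U_2$ of degree one. Polarizing in $\beta$, we obtain
\begin{equation}\label{rel}
\Re\sum_{\alpha,\pm,i,l}C_\alpha^{il}(t)\Big\langle\big(H_{(kt\pm s)\varpi}-E_\alpha(t)\big)^{-1}v_{\alpha l}^{(2)},\,v_{\alpha i}^{(1)}\Big\rangle=0
\end{equation}
for all non-resonant $(t,s)$. The coefficients $C_\alpha^{il}$ are smooth, do not depend on $M'$, and have no common zero.

\emph{Step 2: regularization.} Let $r_\varepsilon(x)=x/(x^2+\varepsilon^2)$. Let $\Phi_\varepsilon(t,s)$ be the left side of \eqref{rel} with each inverse replaced by $r_\varepsilon$ of the same operator. We claim that $\Phi_\varepsilon\to0$ as a distribution on $I\times\R$.

Locally, $\Phi_\varepsilon$ is a finite sum of terms $a\,r_\varepsilon(p)$ plus a uniformly convergent remainder. Here $a$ is smooth and $p=\mathsf e(kt\pm s)-E_\alpha(t)$ for a branch $\mathsf e$ on $M'$. Since $E'_\alpha\ne0$, the gradient of $p$ never vanishes. Near a given point, choose a constant vector field $\partial$ with $\partial p\ne0$ for all the $p$ that occur. Write
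\[
r_\varepsilon(p)=\frac{\partial\log(p^2+\varepsilon^2)}{2\,\partial p}
\]
and integrate by parts. This shows that the limit, applied to a test function, is obtained by taking Cauchy principal values on the lines parallel to $\partial$ and then integrating over these lines. On each line, the sum of the integrands vanishes off a finite set, by \eqref{rel}. The claim follows.

\emph{Step 3: passage to $X_\gamma$.} By \cite{BHW}, $\Lambda_\gamma$ is a decreasing intersection of subgroups of finite index in $\Gamma_2$. So every compact subset of $X_\gamma$ eventually embeds in the corresponding covers. By finite propagation speed, the spectral measures of $H_{t'\varpi}$ on these covers, for vectors supported in $U_1\cup U_2$, converge weakly to those on $X_\gamma$.

Integrate $\Phi_\varepsilon$ against a test function and insert $r_\varepsilon(x)=\int_0^\infty e^{-\varepsilon\tau}\sin(\tau x)\,d\tau$. In each term, use $E=E_\alpha(t)$ and $t'=kt\pm s$ as coordinates. Two integrations by parts in $E$ bound the $\tau$-integrand by $C(1+\tau)^{-2}$, with $C$ independent of $\varepsilon$ and of the cover. We may therefore interchange $\varepsilon\to0$ with the limit along the covers. Hence $\Phi_\varepsilon\to0$ as a distribution also for $X_\gamma$.

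The function $h$ descends to $X_\gamma$. It equals $0$ on $U_1$ and $\varpi(\gamma)$ on $U_2$. Conjugating by $e^{it'h}$, we see that on $X_\gamma$ the functions $\Phi_\varepsilon$ converge locally uniformly. Their limit must vanish. At $s=0$ this says that, for all $t\in I$,
\begin{equation}\label{rel2}
\Re\sum_\alpha e^{ikt\varpi(\gamma)}\sum_{z=\rho\pm i\lambda_\alpha}\sum_{i,l}C_\alpha^{il}\int\overline v_{\alpha i}^{(1)}\,\mathcal R_{X_\gamma}(z)v_{\alpha l}^{(2)}=0 .
\end{equation}

\emph{Step 4: separation of the terms.} Fix $t\in I\cap2\pi\Q$. The kernel $\Gamma_t$ of $\gamma\mapsto e^{it\varpi(\gamma)}$ is a cocompact lattice. Choose $1\ne\delta\in\Gamma_t$ and $\xi_\pm\in\cL$ with $\delta\xi_\pm=e^{\pm\ell}\xi_\pm$, $\ell>0$ and $[\xi_+,\xi_-]=1$.

For $\gamma',\gamma''\in\Gamma_2$, the maps $e^{-j\ell}\gamma'\delta^j\gamma''$ converge to $x\mapsto[x,\xi']\xi$, where $\xi=\gamma'\xi_+$ and $\xi'=(\gamma'')^{-1}\xi_-$. Suppose that $\xi,\xi'\in\cL_0$. Apply \eqref{rel2} and Lemma \ref{asym} along a sequence of $j$ with $e^{ij\ell\lambda_\alpha}\to1$ for all $\alpha$. With $\nu=\varpi(\gamma'\gamma'')$, we obtain
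\[
\Re\sum_\alpha e^{ikt\nu}\sum_{z=\rho\pm i\lambda_\alpha}c(z)\sum_{i,l}C_\alpha^{il}\,g_z[\overline v_{\alpha i}](\xi)\,g_z[v_{\alpha l}](\xi')=0 .
\]
The orbits of $\Gamma_t$ on $\cL$ are dense, so this identity holds for all $\nu\in\Z$ and all $\xi,\xi'\in\cL_0$.

The numbers $e^{ikt}$ with $1\le|k|\le K$ are distinct. Varying $\nu$ therefore removes the real part and separates the values of $k$. For fixed $k$ the exponents $z$ are distinct, so rescaling $\xi$ separates them too. By Lemma \ref{inj} and unique continuation, the functions $g_z[v_{\alpha l}]$ are linearly independent for each $\alpha$, and so are the $g_z[\overline v_{\alpha i}]$. Hence all $C_\alpha^{il}(t)$ vanish, which is a contradiction. \qed

\section{Periodic stealthy configurations}\label{S5}

In Subsection \ref{5a} we introduce a variant of designs on manifolds (for the usual notion, see \cite{GG}). In Subsection \ref{5b} we construct random designs with prescribed mean, and in Subsection \ref{5c} we twist them.

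\subsection{Designs}\label{5a}
After increasing $E_*$ slightly, fix $E_0>E_*$ such that the Laplacian on functions on $M$ has no eigenvalue in $[E_*,E_0]$. On forms, $\Delta$ denotes the Hodge Laplacian.

\begin{lemma}\label{samp}
There are $C>0$ and $s_0>0$, with $s_0$ smaller than the injectivity radius of $M$, such that the following holds on every finite or infinite cover of $M$. If $P$ is $s_0$-dense and $w$ is an $L^2$ one-form with spectrum in $[0,E_0]$, then $\int|w|^2\le C\sum_{x\in P}|w(x)|^2$.
\end{lemma}

\begin{proof}
Compare $|w(y)|$ with the value of $|w|$ at a point of $P$ within distance $s_0\le1$. This gives
\[
\int|w|^2\le2V(s_0)\sum_{x\in P}|w(x)|^2+2s_0^2\int\sup_{B_1(y)}|\nabla w|^2\,dy .
\]
By local elliptic estimates, the last integral is at most $C(M,E_0)\int|w|^2$. Take $s_0$ small.
\end{proof}

Fix $o\in\H^n$ and $0\le p\in C_c^\infty(\H^n)$ with $\sum_{\gamma\in\Gamma}p\circ\gamma=1/\Vol(M)$. We require $p>0$ at $o$ and at its images under a finite generating set of $\Gamma$. Let $m$ be a large integer, and put $\iota=m/\Vol(M)$.

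A \emph{configuration} is a family $x=(x_{\gamma,a})$ of points of $\H^n$, indexed by $\gamma\in\Gamma$ and $1\le a\le m$. Let $\delta_x$ be its counting measure. The group $\Gamma$ acts by $(gx)_{g\gamma,a}=gx_{\gamma,a}$. The configurations \emph{on $M_1$} are those fixed by $\Gamma_1$. They form a manifold, which we identify with a Euclidean space. Define a current by integrating $1$-forms along geodesic segments:
\[
J_x(w)=\sum_{\gamma,a}\int p(\gamma^{-1}y)\Big(\int_{[y,x_{\gamma,a}]}w\Big)dy,\qquad\text{so that}\quad J_x(df)=\delta_x(f)-\iota\int f .
\]

Let $E_*<E\le E_0$. A configuration on $M_1$ is an \emph{$E$-design} if $J_x$, viewed on $M_1$, annihilates all closed eigenforms with eigenvalue at most $E$. In that case $\delta_x-\iota\Vol$ annihilates all eigenfunctions with eigenvalue at most $E$. The property is preserved by $\Gamma$. It is also preserved by passing to a further cover, since the push-forward of a closed eigenform is again one.

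Let $\cD(M_1,E)$ be the set of $E$-designs on $M_1$ with at least four points in every open ball of radius $s_0$. For closed $w$, the derivative of $J_x(w)$ with respect to a point $x_i$ is $w(x_i)$. By Lemma \ref{samp}, the design equations have surjective differential, even when any three points on $M_1$ are frozen. Thus $\cD(M_1,E)$ is a manifold, and any three coordinates that are distinct modulo $\Gamma_1$ define a submersion.

A law on $\cD(M_1,E)$ is \emph{regular} if it is a finite mixture of images of continuous, compactly supported probability densities under smooth maps $x$ whose coordinates $x_{\gamma,a}$ are submersions. The mean measure of a regular law $\nu$, averaged down to $M$, has a continuous density $\iota(1+D_\nu)$. By the choice of $E_0$, the function $D_\nu$ belongs to
\[
\mathcal C=\{g\in C(M):g\text{ is orthogonal to all eigenfunctions with eigenvalue}\le E_0\}.
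\]
The inverse function theorem and a partition of unity give the following stability property.
\begin{itemize}
\item[(S)] The density of each coordinate, and hence $D_\nu$, varies continuously in the uniform norm under $C^1$-small changes of the map $x$, and under uniformly small changes of the source density within a fixed compact set.
\end{itemize}

\subsection{Random designs with prescribed mean}\label{5b}

\begin{lemma}\label{res}
For every large $m$ there are $r_0,c_0>0$ and a connected set $\cD_0\subset\cD(M,E_0)$ of configurations with minimal distance greater than $r_0$, such that every $g\in\mathcal C$ with $\|g\|_\infty\le c_0$ equals $D_\nu$ for a regular law $\nu$ supported in $\cD_0$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the span of the closed eigenforms on $M$ with eigenvalue at most $E_0$. Define $\ell:\H^n\to\mathcal E^*$ by $\ell(y)(w)=\int p(y')\int_{[y',y]}w\,dy'$. Then $\int\ell p=0$, and the design equation is $\sum_a\ell(x_{1,a})=0$.

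There is a linear map $T:\mathcal C\to C_c(\H^n)$ with
\[
\sum_\gamma Tg\circ\gamma=\frac g{\Vol(M)},\qquad\int\ell\,Tg=0,\qquad|Tg|\le \frac{\|g\|_\infty}{c_1}\,p
\]
for some $c_1>0$. Indeed, $gp$ has these properties, except that $\int\ell\,gp$ need not vanish on harmonic forms. Correct this by adding a combination of the functions $\phi\circ\gamma^{-1}-\phi$, where $\phi$ is a small bump at $o$ and $\gamma$ runs over the generators. This is possible because a harmonic form is determined by its periods.

\emph{A parametrization.} Write $p=\sum_ip_i$, with $p_i\ge0$ smooth, non-zero and supported in an open ball $O_i$ of small radius $s_1$. Fix a small $\tau>0$. For each $i$, let $\lfloor(1-\tau)m\int p_i\rfloor$ \emph{control points} range over $O_i$. Let the remaining $\tau m+O(1)$ \emph{free points} range over an open ball containing $\supp p$. Let $Z$ be the resulting product of $m$ balls.

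For $z\in Z$ and $w\in\mathcal E$, obtain $x(z,w)$ by moving each control point $z_a$ to $\exp_{z_a}(w^\sharp)$. Put $\Psi(z,w)=m^{-1}\sum_a\ell(x_a(z,w))$. If $\tau$ and $s_1$ are small and $m$ is large, then $\Psi(z,0)$ is uniformly small, and $\partial_w\Psi(z,0)$ is uniformly close to the inner product $\int\langle\cdot,\cdot\rangle p$ on $\mathcal E$. The second derivatives in $w$ are uniformly bounded. So $\Psi=0$ has a unique small solution $w(z)$. It is smooth, with
\[
|w(z)|\ll|\Psi(z,0)|,\qquad|\partial w/\partial z_a|\ll1/m .
\]
The map $\Phi(z)=x(z,w(z))$ takes values in $\cD(M,E_0)$. It is a submersion, since inverting $x(\cdot,w(z))$ gives a local section through $z$.

\emph{Approximate means.} Let $g\in\mathcal C$ with $\|g\|_\infty\le c_1$. Take the $z_a$ independent, with density $p+Tg$ for free points and $p_i/\int p_i$ for control points. Then $\Psi(z,0)$ has mean and variance $O(1/m)$, so $\mathbb E|w|=O(m^{-1/2})$. Given the other points, the map $z_a\mapsto\Phi(z)_a$ is within $O(\inf_{z_a}|w|+1/m)$ of the identity in $C^1$. Hence $\Phi$ changes the density of a control point by $O(m^{-1/2})$, and it does not move the free points. The law $\nu_g$ of $\Phi(z)$ thus satisfies $D_{\nu_g}=\tau g+O(m^{-1/2})$, uniformly in $g$. Fix $m$ so large that the error is at most $\tau c_1/4$.

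\emph{Removing collisions.} The set $Z'$ of $z$ for which $\Phi(z)$ has a multiple point is a locally finite union of closed submanifolds of codimension $n\ge2$. It is null in each fibre of each coordinate of $\Phi$. Multiply our densities on $Z$ by a continuous cutoff that vanishes near $Z'$, and renormalize. The densities are dominated by a single function in $C_c(Z)$. So, by Dini's theorem, one cutoff changes every $D_{\nu_g}$ by at most $\tau c_1/4$. The new supports lie in one compact connected subset of the connected manifold $Z\setminus Z'$. Let $\cD_0$ be its image, and choose $r_0$ by compactness.

\emph{Exact means.} Now $D_{\nu_g}=\tau(g+e(g))$, with $e(g)\in\mathcal C$ and $\|e(g)\|_\infty\le c_1/2$. Given $g$ with $\|g\|_\infty\le c_0:=\tau c_1/2$, put $g_1=2g/\tau$ and $g_{j+1}=-2e(g_j)$. The law $\nu=\sum_{j\ge1}2^{-j}\nu_{g_j}$ is the image of a continuous density on $Z$, and $D_\nu=g$ by telescoping.
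\end{proof}

Fix $m$, $r_0$, $c_0$ and $\cD_0$. The configurations with minimal distance greater than $r_0$ form an open subset of $\cD(M_1,E)$. Let $\cD^\circ(M_1,E)$ be its component containing $\cD_0$. This set grows when we pass to a further cover or decrease $E$. It is $\Gamma$-invariant when $\Gamma_1$ is normal, since $\Gamma$ fixes $\cD_0$ pointwise.

\subsection{Twisting a loop of designs}\label{5c}
Let $\T=\R/2\pi\Z$, and let $B$ be a closed Euclidean ball. A \emph{loop family} is a smooth null-homotopic map $x:\T\times B\to\cD^\circ(M_1,E)$. For a closed form $\theta$, let $h_\theta$ be its primitive on $\H^n$ with $h_\theta(o)=0$.

\begin{lemma}\label{twist}
Let $x$ be a loop family and let $E_*<E'<E$. For every rational $\theta$ on $M_1$ with $\|\theta\|_\infty$ small enough, there are a cover $M'$ of $M_1$ and a loop family $x^\theta:\T\times B\to\cD^\circ(M',E')$ such that
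\[
\gamma^{-1}x^\theta_{\gamma,a}(u,\cdot)=\gamma^{-1}x_{\gamma,a}(u+h_\theta(\gamma o),\cdot)+O(\|\theta\|_\infty)\quad\text{in }C^1(B),
\]
uniformly in $\gamma$, $a$ and $u$.
\end{lemma}

\begin{proof}
Let $Y$ be the possibly infinite cover of $M_1$ with deck group $H_1(M_1,\Z)/\text{torsion}\cong\Z^l$. The function $h_\theta$ descends to $Y$, and so does the configuration
\[
\tilde x_{\gamma,a}=x_{\gamma,a}(u+h_\theta(\gamma o),b).
\]
On each ball of fixed radius, $\tilde x$ is within $O(\|\theta\|_\infty)$ of a member of the compact family $x$. So it satisfies the density and separation conditions with a uniform margin.

Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,E']$ and to $0$ on $[E,\infty)$. Write $\chi$ also for the operator $\chi(\Delta)$ on $1$-forms on $Y$. By finite propagation speed \cite{CGT}, its kernel and all derivatives of the kernel decay faster than any power of the distance. As $Y$ has polynomial growth, $\chi$ acts on uniformly locally bounded currents. On periodic currents it agrees with $\chi(\Delta)$ on the compact quotient.

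For the design $x(u,b)$, the projection of $J_{x(u,b)}$ to eigenvalues at most $E$ is coexact. Write it as $d^*\beta(u,b)$, where the $2$-form $\beta(u,b)$ on $M_1$ is smooth in all variables. Then $\chi(J_{x(u,b)}-d^*\beta(u,b))=0$. On $Y$, put
\[
\tilde\beta(y)=\beta(u+h_\theta(y),b)(y),\qquad J=J_{\tilde x}-d^*\tilde\beta .
\]
To estimate $\chi J$ at a point $y_0$, compare $J$ with the periodic current whose parameter is frozen at $u+h_\theta(y_0)$. At distance $r$ from $y_0$, the two differ by $O((1+r)\|\theta\|_\infty)$ when tested on $C^2$-bounded forms supported in a unit ball. The same holds for their $b$-derivatives. Hence $\chi J$ and $\partial_b\chi J$ are uniformly $O(\|\theta\|_\infty)$.

Let $\mathcal B$ be the Banach space of uniformly locally $L^2$ real one-forms on $Y$. For $w\in\mathcal B$, move each point $\tilde x_i$ along a geodesic to $\exp_{\tilde x_i}((\chi w)^\sharp)$. Let $L(w)$ be the sum of these segments, viewed as a current. We solve
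\begin{equation}\label{ift}
\chi\big(J+L(w)\big)+(1-\chi)w=0 .
\end{equation}
The left side is a smooth $\mathcal B$-valued function of $(w,u,b)$, with bounds independent of $\theta$. Its $w$-derivative at $w=0$ is $A=\chi P^*P\chi+1-\chi$, where $P$ denotes evaluation at the points $\tilde x_i$. By Lemma \ref{samp}, on $L^2(Y)$,
\[
\langle Aw,w\rangle\ge C^{-1}\|\chi w\|^2+\langle(1-\chi)w,w\rangle\gg\|w\|^2 .
\]

View $A$ as a block matrix indexed by $\Z^l$. Its entries decay rapidly away from the diagonal. By Schur's test, conjugation by the weight $(1+\varepsilon|g-g_0|)^{-l-1}$ changes $A$ by $O(\varepsilon)$ in norm, uniformly in $g_0\in\Z^l$. So for a fixed small $\varepsilon$, the operator $A$ is uniformly invertible on all these weighted $L^2$-spaces. Taking the supremum over $g_0$, we see that it is invertible on $\mathcal B$, uniformly in $\theta$, $u$ and $b$.

By the implicit function theorem, \eqref{ift} has a unique small solution. It is smooth in $(u,b)$, and $w$ and $\partial_bw$ are $O(\|\theta\|_\infty)$. Let $x^\theta$ be the moved configuration. By uniqueness, $w$ and $x^\theta$ descend to the finite cover $M'$ on which the periods of $\theta$ lie in $2\pi\Z$. There, \eqref{ift} shows that $J+L(w)$ annihilates all eigenforms with eigenvalue at most $E'$. On closed forms, $J+L(w)$ agrees with $J_{x^\theta}$. So $x^\theta$ is an $E'$-design.

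Finally, apply the same construction along a smooth null-homotopy of $x$. For a constant loop we have $w=0$, and the configuration is unchanged. Hence $x^\theta$ takes values in $\cD^\circ(M',E')$ and is null-homotopic there.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{S6}

We combine the previous sections into an approximation step in Subsection \ref{6a}, and pass to the limit in Subsection \ref{6b}.

\subsection{The approximation step}\label{6a}
Call $\nu$ \emph{admissible} if it is a regular law on some $\cD^\circ(M_1,E)$. Finite mixtures of admissible laws are admissible. Let $\mu_\nu$ be the law of $g_*\delta_x$, where $x$ has law $\nu$ and $g$ is independent and uniform in $G/\Gamma_1$. This process is $r_0$-separated and $s_0$-dense, and it has intensity $\iota$.

For $\kappa$ as in Lemma \ref{upper}, put $F_x=\kappa*(\delta_x-\iota\Vol)$, which is a smooth function on $M_1$. Expanding in eigenfunctions shows that $\sigma_{\mu_\nu}([0,E_*])=0$ and
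\begin{equation}\label{spec}
\int q_R^2\,\hat\kappa^2\,d\sigma_{\mu_\nu}=\int\|q_R(\Delta)F_x\|^2\,d\nu(x).
\end{equation}

\begin{proposition}\label{step}
Let $\nu$ be admissible with $D_\nu=0$, and let $\eta>0$. Every weak neighbourhood of $\mu_\nu$ contains a process $\mu_{\nu'}$ such that $\nu'$ is admissible, $D_{\nu'}=0$, and $\NV_{\mu_{\nu'}}(R)<5\eta V(R)$ for some $R>1/\eta$.
\end{proposition}

\begin{proof}
Take $\kappa$ and $\psi$ from Lemma \ref{upper}. Fix $\varepsilon>0$ so small that $\varepsilon\NV(R)<\eta V(R)$ for all admissible laws and all $R\ge1$. We also take it so small that mixing in any process with weight $\varepsilon$ keeps a smaller neighbourhood of $\mu_\nu$ inside the given one.

We may assume that $\Gamma_1$ is normal and that $\nu$ is $\Gamma$-invariant, since averaging over $\Gamma/\Gamma_1$ changes neither $\mu_\nu$ nor $D_\nu$. The mean measure of $\nu$ is then $\iota\Vol$, and so $\int F_x\,d\nu=0$.

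\emph{Step 1: a loop family.} Let $\mathcal K\subset\cD^\circ(M_1,E)$ be open, connected and relatively compact, and let it contain $\supp\nu$. Let $\pi$ be the retraction of a tubular neighbourhood onto $\cD^\circ(M_1,E)$. Let $b$ be a random vector in the ambient Euclidean space, with a smooth density supported inside a small ball $B$ about $0$. If $x$ has law $\nu$ and $B$ shrinks, then the law of $\pi(x+b)$ tends weakly to $\nu$, and its function $D$ tends to $0$ by (S).

There are smooth null-homotopic loops $c:\T\to\mathcal K$ whose occupation measures tend weakly to $\nu$: pause at finitely many points along a path, and then retrace the path. For fixed $B$ and uniform $u\in\T$, the density of $c(u)+b$ then tends uniformly to that of $x+b$. Put
\[
x(u,b)=\pi(c(u)+b),\qquad F_{x(u,b)}=\sum_{k\in\Z}e^{iku}f_k(b),\quad f_k(b)\in L^2(M_1).
\]
This is a loop family, and the coordinates of each $x(u,\cdot)$ are submersions. Let $\nu_1$ be its law. By choosing first $B$ and then $c$, we make $\mu_{\nu_1}$ as close to $\mu_\nu$ as we wish, with $\|D_{\nu_1}\|_\infty<\varepsilon c_0/2$, and with $\sup_b\|f_0(b)\|$ as small as we wish. We can therefore choose $K$ such that
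\begin{equation}\label{tail}
\|\psi\|_\infty^2\,\mathbb E_b\Big(\|f_0(b)\|^2+\sum_{|k|>K}\|f_k(b)\|^2\Big)<\eta .
\end{equation}

\emph{Step 2: two twists.} Apply Proposition \ref{phase} with a tolerance $\eta_1$ satisfying $\eta_1^2\,\mathbb E_b\sum_k\|f_k(b)\|^2<\eta$. View $x$ on $M_2$ and form $x^\theta$. Then view $x^\theta$ on a fixed cover of $M_3$ and form $x'=(x^\theta)^{\theta_j}$. Let $\nu_2$ be the law of $x'(u,b)$, and put $h=h_\theta+h_{\theta_j}$. Below, $o(1)$ denotes quantities which become arbitrarily small when we first take $\theta$ small and then $j$ large.

By Lemma \ref{twist},
\[
\gamma^{-1}x'_{\gamma,a}(u,\cdot)=\gamma^{-1}x_{\gamma,a}(u+h(\gamma o),\cdot)+o(1)\quad\text{in }C^1(B),
\]
uniformly. In particular $\nu_2$ is admissible. A shift of $u$ does not change its distribution, so (S) gives $\|D_{\nu_2}\|_\infty<\varepsilon c_0$.

On a ball of fixed radius about any point $y$, the configuration $x'(u,b)$ is within $o(1)$ of $x(u+h(y),b)$. Hence $\mu_{\nu_2}$ is as close to $\mu_{\nu_1}$ as we wish. Moreover, uniformly,
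\[
F_{x'(u,b)}=\sum_ke^{iku}e^{ikh}f_k(b)+o(1).
\]
On a cover where $x'$ and $e^{ih}$ are defined, we have $q_R(\Delta)e^{ikh}=e^{ikh}q_R(H_{k(\theta+\theta_j)})$. Since $|q_R|\le\|\psi\|_\infty$, Parseval's identity in $u$ gives
\[
\int\|q_{R_j}(\Delta)F_x\|^2\,d\nu_2=\mathbb E_b\sum_k\|q_{R_j}(H_{k(\theta+\theta_j)})f_k(b)\|^2+o(1).
\]
By \eqref{tail}, Proposition \ref{phase} and the reverse Fatou lemma, this is less than $3\eta$ for small $\theta$ and large $j$. Lemma \ref{upper} and \eqref{spec} now give $\NV_{\mu_{\nu_2}}(R_j)<4\eta V(R_j)$.

\emph{Step 3: restoring the mean.} Lemma \ref{res} provides an admissible law $\nu_3$ with $\varepsilon D_{\nu_3}=-(1-\varepsilon)D_{\nu_2}$. Put $\nu'=(1-\varepsilon)\nu_2+\varepsilon\nu_3$, so that $D_{\nu'}=0$. The number variance is affine on processes of equal intensity. Therefore $\NV_{\mu_{\nu'}}(R_j)<5\eta V(R_j)$.
\end{proof}

\subsection{Passage to the limit}\label{6b}
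The $r_0$-separated, $s_0$-dense processes of intensity $\iota$ form a weakly compact set. On this set, $\mu\mapsto\NV_\mu(R)$ is continuous, because the counts are bounded and $\partial B_R$ is almost surely empty.

Start from the law that Lemma \ref{res} gives for $g=0$, and apply Proposition \ref{step} repeatedly. At each stage, choose the neighbourhood so small that the earlier strict inequalities persist. We obtain processes $\mu_j$ and radii $R_i\to\infty$ with
\[
\NV_{\mu_j}(R_i)<V(R_i)/i\qquad(i\le j).
\]
Any limit point $\mu$ satisfies (1) and $\NV_\mu(R_i)\le V(R_i)/i$ for all $i$. By \eqref{weyl} and the uniqueness of diffraction measures, $\sigma_\mu$ is a vague limit of a subsequence of the $\sigma_{\mu_j}$. So (2) holds as well.

Finally, let $\mu=\int\mu_a\,da$ be the ergodic decomposition, and let $\iota_a$ be the intensity of $\mu_a$. Then
\[
\sigma_\mu=\int\sigma_{\mu_a}\,da+\mathrm{Var}(\iota_a)\,\delta_0.
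\]
Hence almost every $\mu_a$ satisfies (1) and (2). By Fatou's lemma,
\[
\int\liminf_{i\to\infty}\frac{\NV_{\mu_a}(R_i)}{V(R_i)}\,da\le\liminf_{i\to\infty}\frac{\NV_\mu(R_i)}{V(R_i)}=0,
\]
so almost every $\mu_a$ also satisfies (3). \qed

\begin{thebibliography}{99}
\bibitem{AK} D. V. Anosov and A. B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. 23 (1970).
\bibitem{Beck} J. Beck, \emph{Irregularities of distribution. I}, Acta Math. 159 (1987).
\bibitem{BHW} N. Bergeron, F. Haglund and D. T. Wise, \emph{Hyperplane sections in arithmetic hyperbolic manifolds}, J. London Math. Soc. 83 (2011).
\bibitem{Bj} M. Bj\"orklund, \emph{Generic point processes are intermittently hyperuniform and maximally rigid}, arXiv:2611.01975.
\bibitem{BB} M. Bj\"orklund and M. Byl\'ehn, \emph{Hyperuniformity of random measures on Euclidean and hyperbolic spaces}, arXiv:2405.12737.
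\bibitem{BB2} M. Bj\"orklund and M. Byl\'ehn, \emph{Hyperuniformity and hyperfluctuations of random measures in commutative spaces}, arXiv:2503.01567.
\bibitem{By} M. Byl\'ehn, \emph{Hyperuniformity in regular trees}, arXiv:2409.10998.
\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982).
\bibitem{Fr} L. Friedlander, \emph{On the spectrum of a class of second order periodic elliptic differential operators}, Comm. Math. Phys. 229 (2002).
\bibitem{GG} B. Gariboldi and G. Gigante, \emph{Optimal asymptotic bounds for designs on manifolds}, Anal. PDE 14 (2021).
\bibitem{Ka} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.
\bibitem{La} P. Lazag, \emph{Number variance for homogeneous determinantal processes on hyperbolic spaces}, arXiv:2503.19197.
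\bibitem{Ma} R. Mazzeo, \emph{Unique continuation at infinity and embedded eigenvalues for asymptotically hyperbolic manifolds}, Amer. J. Math. 113 (1991).
\bibitem{MM} R. Mazzeo and R. Melrose, \emph{Meromorphic extension of the resolvent on complete spaces with asymptotically constant negative curvature}, J. Funct. Anal. 75 (1987).
\bibitem{Mi} J. Millson, \emph{On the first Betti number of a constant negatively curved manifold}, Ann. of Math. 104 (1976).
\bibitem{Mo} H. L. Montgomery, \emph{Ten lectures on the interface between analytic number theory and harmonic analysis}, CBMS 84, Amer. Math. Soc., 1994.
\bibitem{PS} L. Parnovski and A. V. Sobolev, \emph{On the Bethe--Sommerfeld conjecture for the polyharmonic operator}, Duke Math. J. 107 (2001).
\bibitem{Ve} W. A. Veech, \emph{Minimality of horospherical flows}, Israel J. Math. 21 (1975).
\bibitem{Yu} V. A. Yudin, \emph{Lower bounds for spherical designs}, Izv. Math. 61 (1997).
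\end{thebibliography}

\end{document}
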